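# Big and small horospheric limit sets: counterexamples to Kaimanovich's conjecture, and two cases where it holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaimanovich proved that the conservative part of the boundary action of a discrete isometry group of a hyperbolic space, for a non-atomic quasi-conformal measure, is the big horospheric limit set. He conjectured that the small horospheric limit set can be used instead. Tukia had asked this for Kleinian groups. We prove the conjecture for doubling measures and for confined subgroups of groups of divergence type, and we disprove it in general. For every $\delta\in(0,1)$ there is a Fuchsian group of critical exponent $\delta$ such that *every* conformal measure on its limit set is non-atomic and ergodic, and is carried by the difference of the two sets. The same groups disprove a conjecture of Falk and Matsuzaki. The difference can also have full Patterson–Sullivan measure for a subgroup of a strongly positively recurrent group.

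## 1. Introduction

Let $X$ be a proper geodesic Gromov hyperbolic space with base point $o$. Put
$$|g|=d(o,go),\qquad \mathcal P_G(s)=\sum_{g\in G}e^{-s|g|},\qquad \beta_\omega(x,y)=\limsup_{z\to\omega}\,[d(y,z)-d(x,z)].$$
A discrete group $G$ has limit set $\Lambda_G$ and critical exponent $\delta(G)$. It is of *divergence type* if $\delta(G)<\infty$ and $\mathcal P_G(\delta(G))=\infty$.

A *stream* for $G$ of dimension $D>0$ means an invariant quasi-conformal stream. This is a family $(\lambda_x)_{x\in X}$ of equivalent finite non-zero measures on $\partial X$ such that
$$g\lambda_x=\lambda_{gx}\quad(g\in G),\qquad \frac{d\lambda_x}{d\lambda_y}(\omega)\asymp e^{D\beta_\omega(x,y)}.$$
The symbols $\asymp$ and $\lesssim$ hide multiplicative constants.

The *big* horospheric limit set $\Lambda^B_G$ consists of the points $\omega$ such that $\{g\in G:\beta_\omega(go,o)\ge t\}$ is infinite for some $t\in\mathbb R$. The *small* one, $\Lambda^S_G$, is defined by requiring this for all $t$. Thus
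$$\Lambda_G^S=\{\operatorname{ht}=\infty\},\qquad\text{where }\operatorname{ht}(\omega)=\sup_{g\in G}\beta_\omega(go,o).$$
Both sets are $G$-invariant. Write $\Delta_G=\Lambda_G^B\setminus\Lambda_G^S$.

### Previous results

The main theorem of Kaimanovich [Ka], extending Tukia [Tu], says that $\Lambda_G^B$ is, mod 0, the conservative part of the action for every non-atomic stream. (If $G$ has torsion, conservativity should be read as infinite recurrence, as in [Tu, CGYZ].) The theorem has been extended to groups with contracting elements [CGYZ] and to the Thurston boundary [Mi].

Kaimanovich conjectured that $\Delta_G$ is null for every stream. For Kleinian groups this is a question of Tukia [Tu]. Atoms at parabolic points give easy exceptions [CGYZ], so the problem concerns non-atomic streams. The set $\Delta_G$ was known to be null in three cases:

- Kleinian groups with Lebesgue measure (Sullivan [Su]);
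- subgroups of free groups with the uniform measure (Grigorchuk, Kaimanovich and Nagnibeda [GKN]);
- non-trivial normal subgroups of a Kleinian group $\Gamma$ of divergence type, with the Patterson–Sullivan measure of $\Gamma$ (Falk and Matsuzaki [FM]).

Choi, Gekhtman, Yang and Zheng [CGYZ] list these cases and call the general problem wide open. They prove that the *big* horospheric limit set of a confined subgroup of a divergence type group has full measure.

Falk and Matsuzaki [FM, Conjecture 1] conjectured that their theorem extends to every Kleinian group whose convex hull contains a uniformly distributed set with Poincaré series diverging at its critical exponent. Here *uniformly distributed* means uniformly separated and coarsely dense in the hull.

### New results

The first theorem characterizes $\Lambda_G^S$ measure-theoretically and gives two situations in which it can replace $\Lambda^B_G$ in Kaimanovich's theorem.

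**Theorem 1.** *Let $G$ be a discrete group of isometries of $X$.*

*(a) For every stream $\lambda$, the complement of $\Lambda_G^S$ is, mod 0, the largest invariant set carrying an invariant measure $\psi\lambda_o$ with $1\le\psi<\infty$.*

*(b) Let $m$ be a finite measure on $\partial X$ whose support is $G$-invariant and has at least two points. If $m$ is doubling on its support for a visual metric, then $m(\Delta_G)=0$. In particular, the conservative part of every non-atomic doubling stream is $\Lambda_G^S$.*

*(c) Let $\Gamma\ge G$ be a non-elementary discrete group of divergence type, with Patterson–Sullivan stream $\mu$. Suppose $G$ is confined, in the sense that some finite set $\Pi\subset\Gamma$, no element of which fixes $\Lambda_\Gamma$ pointwise, meets $\gamma^{-1}G\gamma$ for all $\gamma\in\Gamma$. Then $\Lambda_G^S$ has full $\mu_o$-measure.*

Part (b) contains the results of [Su] and [GKN]. It applies to every subgroup of a hyperbolic group or of a geometrically finite Kleinian group, because the ambient Patterson–Sullivan measures are doubling [Co, Fr]. Part (c) covers all infinite normal subgroups. For these confined subgroups it upgrades the result of [CGYZ] from the big set to the small one.

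Call $F=\langle a,b,c\rangle$ a *Schottky group* if it is free on $a,b,c$ and its orbit map into $X$ is a quasi-isometric embedding. Every non-elementary discrete group contains one. Our main result is the following.

**Theorem 2.** *Let $F=\langle a,b,c\rangle$ be a Schottky group and let $\delta=\delta(\langle a,b\rangle)$. There is a subgroup $G<F$ with $\delta(G)=\delta$ and the following properties.*

*(i) Every stream for $G$ supported on $\Lambda_G$, in particular every Patterson stream, gives full measure to $\Delta_G$.*

*(ii) Such streams exist exactly in the dimensions $D\ge\delta$. They are non-atomic and ergodic, and they all define the same measure class. This class contains a $\sigma$-finite invariant measure.*

*(iii) If $X=\mathbb H^d$, the convex hull of $\Lambda_G$ contains a $G$-invariant uniformly distributed set whose Poincaré series has critical exponent $\delta$ and diverges at $\delta$.*

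So Kaimanovich's conjecture fails for non-atomic streams in every $X$ that admits a non-elementary discrete group. The action is conservative, yet the small horospheric limit set is null.

In $\mathbb H^2$ every $\delta\in(0,1)$ occurs. Indeed, pairs of pants realize all these exponents [Mc], and a third generator can be added by ping-pong. This answers Tukia's question, even at the critical exponent. Patterson's construction applied to the set in (iii) gives a $G$-conformal measure on $\Lambda_G$, so the Falk–Matsuzaki conjecture is false as well.

The last theorem shows that confinement cannot be dropped from Theorem 1(c), even under strong positive recurrence, whose definition is recalled in Section 5.

**Theorem 3.** *If $X$ is CAT$(-1)$, every Schottky group contains subgroups $G<\Gamma$ such that $\Gamma$ is strongly positively recurrent, hence of divergence type, and the Patterson–Sullivan measure of $\Gamma$ gives full measure to $\Delta_G$.*

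Both constructions use almost minimizing rays that separate and merge infinitely often. This is akin to the weaving geodesics of Dal'Bo, Farre, Landesberg and Minsky [DFLM], who construct locally finite conservative horocycle-invariant measures that are singular with respect to the geodesic flow. Here we need finite conformal measures, and in Theorem 2 we control all those on the limit set.

We use three results of Coornaert [Co] on a non-elementary discrete group $G$ with $\delta(G)<\infty$. There is a stream of dimension $\delta(G)$ with support $\Lambda_G$. Every stream has dimension at least $\delta(G)$. The shadow lemma holds, as stated in Section 2.

## 2. Proof of Theorem 1

Gromov products are based at $o$ unless indicated otherwise. Recall that
$$\beta_\omega(x,o)=2(x|\omega)-d(o,x)+O(1),\qquad (x|\omega)+(o|\omega)_x=d(o,x)+O(1).\tag{1}$$

**(a)** Let $\phi=\sup_g d\lambda_{go}/d\lambda_o$. Then $\phi\ge 1$ and $\phi\asymp e^{D\operatorname{ht}}$. The measure $\phi\lambda_o$ is the least upper bound of the measures $g\lambda_o$, so it is invariant. Its density is finite exactly off $\Lambda^S_G$.

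Conversely, suppose $\psi\lambda_o$ is invariant on an invariant set $E$, with $1\le\psi<\infty$. It dominates every $g\lambda_o$ on $E$. Hence $\phi\le\psi<\infty$ almost everywhere on $E$.

**(b)** This is a metric version of Sullivan's density point argument. Let the visual metric be comparable to $e^{-\varepsilon(\cdot|\cdot)}$, and let $S$ be the support of $m$. Fix distinct $\xi_1,\xi_2\in S$.

For each $g\in G$, one of the products $(g^{-1}o|\xi_i)$ is at most $(\xi_1|\xi_2)+O(1)$. By (1), the corresponding point $\xi_g=g\xi_i\in S$ satisfies
$$(go|\xi_g)\ge|g|-O(1).$$

Fix $M$ and put $A=\{\operatorname{ht}\le M\}$. Let $\omega\in A\cap S\cap\Lambda_G^B$. By (1), there are $t\geq0$ and infinitely many $g\in G$ with $(go|\omega)\ge |g|/2-t$. Put $r_g=e^{-\varepsilon|g|/2}$. For these $g$, hyperbolicity gives $\xi_g\in B(\omega,Cr_g)$, with $C$ independent of $g$.

If $(\eta|\xi_g)\ge|g|/2+M'$ and $|g|$ is large, then $\beta_\eta(go,o)\ge 2M'-O(1)$. Taking $M'$ large, we find $\theta\in(0,1)$, independent of $g$, such that $B(\xi_g,\theta r_g)$ misses $A$. This ball lies in $B(\omega,(C+1)r_g)$. By doubling,
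$$m\big(B(\xi_g,\theta r_g)\big)\gtrsim m\big(B(\xi_g,(2C+1)r_g)\big)\ge m\big(B(\omega,(C+1)r_g)\big).$$
Since $r_g\to0$, the point $\omega$ is not a density point of $A$.

Lebesgue's density theorem holds for doubling measures [He, Theorem 1.8]. Therefore $m(A\cap\Lambda_G^B)=0$. Let $M\to\infty$.

**(c)** Let $\delta=\delta(\Gamma)$ and $O_R(\gamma)=\{\xi:(\xi|\gamma o)\ge|\gamma|-R\}$. The shadow lemma says that $\mu_o(O_R(\gamma))\asymp_R e^{-\delta|\gamma|}$ for large $R$. By divergence, almost every $\omega$ is conical [MYJ]: for some $R$ it lies in infinitely many $O_R(\gamma)$.

If $O_R(\gamma)$ meets $O_R(\gamma')$ and $|\gamma'|\ge|\gamma|$, then $O_R(\gamma')\subset O_{R+O(1)}(\gamma)$. Vitali selection in order of increasing $|\gamma|$ therefore gives a weak $(1,1)$ maximal inequality for these shadows, and hence the differentiation theorem. Thus, for every Borel set $A$, almost every $\omega\in A$, and every large integer $R$,
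$$e^{\delta|\gamma|}\mu_o\big(O_R(\gamma)\setminus A\big)\to0\quad\text{as }|\gamma|\to\infty\text{ with }\omega\in O_R(\gamma).\tag{2}$$

Next, the fixed set of each $p\in\Pi$ is nowhere dense in $\Lambda_\Gamma$. Otherwise it contains a non-empty relatively open set $V$, which contains both fixed points of some loxodromic $\gamma\in\Gamma$. The stabilizer of these two points is virtually cyclic, so $p$ commutes with some $\gamma^k$, $k\geq1$. Then $p$ fixes $\bigcup_{j\in\mathbb Z}\gamma^{kj}V=\Lambda_\Gamma$ pointwise, a contradiction.

Suppose now that $A=\{\operatorname{ht}\le M\}$ has positive measure, with $\operatorname{ht}$ defined by $G$. Choose a conical point $\omega\in A$ satisfying (2). Choose distinct $\gamma_n\in\Gamma$ with $\omega\in O_{R_0}(\gamma_n)$ and $z_n=\gamma_n^{-1}o\to\zeta\in\Lambda_\Gamma$.

The orbit $\Gamma\zeta$ is dense in $\Lambda_\Gamma$, so some $f\in\Gamma$ satisfies $fpf^{-1}\zeta\ne\zeta$ for all $p\in\Pi$. After passing to a subsequence, confinement gives a single $q=fpf^{-1}$ such that $g_n=\gamma_nq\gamma_n^{-1}\in G$ for all $n$. By (1),
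$$\beta_{\gamma_n\eta}(g_no,o)=\beta_\eta(qz_n,z_n)=2(qz_n|\eta)-2(z_n|\eta)+O_q(1).$$

Let $U$ be a sufficiently small neighbourhood of $q\zeta\neq\zeta$. For $\eta\in U$ and large $n$, the product $(z_n|\eta)$ is uniformly bounded and the right side exceeds $M$. Hence $\gamma_nU\subset O_R(\gamma_n)\setminus A$ for a fixed large $R$. But
$$\mu_o(\gamma_nU)\gtrsim e^{-\delta|\gamma_n|}\mu_o(U),\qquad \mu_o(U)>0.$$
This contradicts (2). ∎

## 3. Schottky groups and labelled graphs

Fix a Schottky group $F$, and let $\ell$ denote word length. By the Morse lemma there are $\kappa,C_0>0$ such that
$$\kappa\ell(x)\le|x|\le\ell(x)/\kappa,\qquad |xy|\ge|x|+|y|-C_0\ \text{ if $xy$ is reduced}.\tag{3}$$
Infinite reduced words are identified with the points of $\Lambda_F$. Let $[x]$ be the set of those with prefix $x$. For $g\in F$ and all sufficiently long prefixes $x$ of $\omega$,
$$\beta_\omega(go,o)=|x|-|g^{-1}x|+O(1),\tag{4}$$
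with a uniform error. In particular, $\beta_\omega(xo,o)=|x|+O(1)$ for $\omega\in[x]$.

We use Stallings graphs. These are connected rooted graphs with oriented edges labelled $a,b,c$, such that each vertex has at most one incoming and one outgoing edge with each label. We identify paths with their labels. A *ray* is an infinite reduced path.

The closed paths at the root form a subgroup $G<F$. The reduced paths from the root to a given vertex form a coset $Gx$. Every point of $\Lambda_G$ is a ray from the root.

If $\lambda$ is a stream for $G$ and $\pi$ is a reduced path from the root, then
$$\lambda_o(E)\asymp e^{-D|\pi|}\lambda_{\pi o}(E)\quad\text{for Borel sets }E\subset[\pi].\tag{5}$$
By invariance, *the measure $\pi^{-1}\lambda_{\pi o}$ depends only on the endpoint of $\pi$.*

Let $\Sigma$ be the monoid of positive words in $a,b$. Distinct words $u,v\in\Sigma$ of equal word length can be written
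$$u=xu'y,\qquad v=xv'y,$$
where $u',v'$ have different first letters and different last letters. Their *block* is the graph consisting of a path $x$, then two parallel paths $u',v'$, then a path $y$. The parallel paths are its *sides*, and together they form its *bigon*.

The next lemma provides infinitely many independent choices of side with bounded total effect on distance.

**Lemma 4.** *Given positive integers $L_n$, there are pairs $u_n,v_n\in\Sigma$ whose blocks have sides of word length at least $L_n$, such that the sets*
$$W_n=\{w_1\cdots w_n: w_i\in\{u_i,v_i\}\}$$
*satisfy $\big||w|-|w'|\big|\le C_0+3$ for all $n$ and all $w,w'\in W_n$.*

*Proof.* Let $\mathcal F$ be the set of functions $f:\Sigma\to\mathbb R$ with $f(e)=0$ and
$$|x|-C_0\le f(xy)-f(y)\le|x|\qquad(x,y\in\Sigma).$$
It is compact under pointwise convergence, and it contains $|\cdot|$ by (3). The formula $(y\cdot f)(x)=f(xy)-f(y)$ defines a continuous left action of $\Sigma$ on $\mathcal F$. Choose a minimal non-empty closed invariant subset $\mathcal M$, and fix $f\in\mathcal M$.

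Start with $W_0=\{e\}$, and suppose $W_{n-1}$ is constructed. Let
$$U=\{f'\in\mathcal M:|f'(w)-f(w)|<2^{-n}\text{ for all }w\in W_{n-1}\}.$$
By minimality and compactness, finitely many sets $q^{-1}U$, $q\in\Sigma$, cover $\mathcal M$. So for each $y\in\Sigma$ there is $q(y)$, taken from a fixed finite set, with $q(y)y\cdot f\in U$.

Sort the $2^j$ words $y$ of length $j$ according to $q(y)$ and the integer part of $2^nf(q(y)y)$. There are $O_n(j)$ classes. For large $j$, some class has more than $j2^{L_n}$ elements. Fix $y$ in this class. At most $j2^{L_n}$ words agree with $y$ outside some window of $L_n$ consecutive positions, so the class contains a word $y'$ that does not.

Put $u_n=q(y)y$ and $v_n=q(y)y'$. The sides of their block have word length at least $L_n$. Also $|f(u_n)-f(v_n)|\le2^{-n}$, and both $u_n\cdot f$ and $v_n\cdot f$ lie in $U$. Since
$$f(ww_n)=f(w_n)+(w_n\cdot f)(w),$$
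the oscillation of $f$ on $W_n$ exceeds that on $W_{n-1}$ by at most $3\cdot2^{-n}$. It is therefore always at most $3$. Finally, $|w|-C_0\le f(w)\le|w|$. ∎

**Lemma 5.** *Let $\delta=\delta(\langle a,b\rangle)$ and $H_m=\langle a^iba^{-i}:-m\le i\le m\rangle$. Then $\mathcal P_{H_m}(\delta)<\infty$ for every $m$, while $\mathcal P_{H_m}(\delta)\to\infty$ and $\delta(H_m)\to\delta$.*

The first assertion uses the free product argument of [DOP]. The second is a version of Rees's theorem that $\mathbb Z$-covers are of divergence type [Re].

*Proof.* Let $z=a^{m+1}ba^{-m-1}$. The products $h_1z\cdots h_kz$ with $h_i\in H_m$ are pairwise distinct. Hence, for $s>\delta$,
$$\sum_{k\ge1}\big(e^{-s|z|}\mathcal P_{H_m}(s)\big)^k\le\mathcal P_{\langle a,b\rangle}(s)<\infty.$$
Letting $s\downarrow\delta$ gives $\mathcal P_{H_m}(\delta)\le e^{\delta|z|}$.

Let $\Phi_n(s)$ be the sum of $e^{-s|x|}$ over $x\in\langle a,b\rangle$ with $\ell(x)=n$. By (3), the sequence $e^{sC_0}\Phi_n(s)$ is submultiplicative. If $e^{\delta C_0}\Phi_n(\delta)<1$ for some $n\geq 1$, the same would hold at some $s<\delta$, and $\mathcal P_{\langle a,b\rangle}(s)$ would converge. So $\Phi_n(\delta)\ge e^{-\delta C_0}$.

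The union $H=\bigcup H_m$ is the kernel of the exponent sum of $a$. Any two non-trivial reduced words can be joined without cancellation by one of the four *connectors* $b^{\pm1}aba^{-1}b^{\pm1}\in H_1$.

Let $E_n=\{w\in H:\ell(w)=2n+5\}$. If $x,y$ have length $n$ and the same exponent sum of $a$, joining $x$ to $y^{-1}$ gives an element of $E_n$, which determines $(x,y)$. There are at most $2n+1$ exponent sums, so Cauchy–Schwarz gives
$$\sum_{w\in E_n}e^{-\delta|w|}\gtrsim\frac{\Phi_n(\delta)^2}{2n+1}\gtrsim\frac1n.$$
Thus $\mathcal P_{H_m}(\delta)\uparrow\mathcal P_H(\delta)=\infty$.

For $0<s<\delta$, the same bound and (3) give an $n$ with $e^{-5s/\kappa}\sum_{w\in E_n}e^{-s|w|}>1$. Take $m\geq1$ with $E_n\subset H_m$. Distinct finite sequences in $E_n$, joined by connectors, give distinct elements of $H_m$. Hence $\mathcal P_{H_m}(s)=\infty$ and $\delta(H_m)\ge s$. ∎

## 4. Proof of Theorem 2

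### 4.1. The graph

The graph depends on positive integers $L_n,m_n,k_n$ ($n\ge1$), chosen in §4.2.

Take $u_n,v_n$ from Lemma 4. Put $R_n=|u_1\cdots u_n|$ and $R_0=0$. Form a *chain* by joining vertices $p_{n-1}$ and $p_n$ with the block of $(u_n,v_n)$. Its positive direction is called *upward*.

The group $H_m$ has a finite Stallings graph $B_m$. It is an $a$-path of length $2m$, rooted at its midpoint, with a $b$-loop at every vertex. At each $p_n$, $n\ge1$, attach a path $c^{k_n}$ ending at the root of a copy of $B_{m_n}$. This path and this copy form the $n$-th *ornament*.

Let $G$ be the group of the resulting graph, rooted at $p_0$.

A *defect* is a path of one of two kinds:

- a downward crossing of one of the two sides of block $n$, with *cost* $\kappa L_n$;
- an excursion $c^{k_n}hc^{-k_n}$ from $p_n$ into its ornament, where $h\in H_{m_n}\setminus\{e\}$, with *cost* $|c^{k_n}hc^{-k_n}|$.

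Within the chain, a reduced path can reverse direction only by passing from one side of a bigon to the other. One of those two sides is then crossed downward.

**Lemma 6.** *There is $C_1>0$, depending only on $C_0$, such that every reduced path $\pi$ from $p_0$ to $p_n$ with successive defects $d_1,\dots,d_N$ satisfies*
$$|\pi|\ge R_n-C_1+\sum_{i=1}^N\big(\operatorname{cost}(d_i)-C_1\big).$$

*Proof.* All errors in this proof depend only on $C_0$. For each vertex $y$ of the chain, choose an upward path $\sigma_y$ from $p_0$ to $y$ and put $r(y)=|\sigma_y|$. Make the choice so that $r(p_n)=R_n$.

Any two upward paths from $p_0$ to $y$ extend by a common word to elements of some $W_j$. By Lemma 4 and (3), their values of $|\cdot|$ differ by at most $2C_0+3$. Consequently, a monotone path $\sigma$ from $y$ to $y'$ satisfies
$$|\sigma|=\begin{cases}r(y')-r(y)+O(1)&\text{if it is upward},\\ r(y')-r(y)+2|\sigma|+O(1)&\text{if it is downward}.\end{cases}$$

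Cut $\pi$ into excursions and maximal monotone runs. Every cut point is an endpoint of a defect, so there are at most $2N$ cuts. Each cut loses at most $C_0$ in (3).

Now sum over the pieces. The increments of $r$ add up to $R_n$. Each excursion contributes its cost. Each downward run contributes an extra $2|\sigma|$, which by (3) is at least the total cost of the sides it crosses. ∎

### 4.2. The parameters and the basic estimate

First choose the $L_n$ so that $\sum_n2e^{-\delta(\kappa L_n-C_1)}\le1/8$, and fix the words $u_n,v_n$. Since $R_n\ge\kappa(L_1+\dots+L_n)$, we have
$$A_n:=2^{-n}e^{\delta R_n}\ge1.$$

Let $V_m$ be the sum of $e^{-\delta|\sigma|}$ over all reduced paths $\sigma$ from the root in $B_m$. These paths form finitely many cosets of $H_m$. By Lemma 5, $V_m<\infty$ and $V_m\to\infty$.

Fix $n$. For large $m$, let $k\ge1$ be the largest integer with $e^{-\delta|c^k|}V_m\ge A_n$. Then
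$$A_n\le e^{-\delta|c^k|}V_m\le e^{\delta|c|}A_n.\tag{6}$$
It follows that
$$\sum_{h\in H_m\setminus\{e\}}e^{-\delta|c^khc^{-k}|}\le e^{2\delta C_0}e^{-2\delta|c^k|}V_m\lesssim A_n^2/V_m.$$
Choose $m=m_n\ge n$ so large that this sum is at most $e^{-\delta C_1}2^{-n-3}$. Let $k_n$ be the corresponding $k$.

Summing over all possible defects, we now have
$$\sum_d e^{-\delta(\operatorname{cost}(d)-C_1)}\le\tfrac14.\tag{7}$$
In particular, every cost exceeds $C_1$. So (7) also holds with any $D\ge\delta$ in place of $\delta$.

Consider the reduced paths from $p_0$ to $p_n$ with a given ordered list of $N$ defects. Before, between and after the defects, bigons are crossed only upward. So the list determines the sequence of bigons crossed, and the only remaining choice is a side at each upward crossing. There are at most $n+N$ upward crossings, hence at most $2^{n+N}$ such paths.

Lemma 6 and (7) now give, for $D\ge\delta$,
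$$\sum_{\substack{\pi:\,p_0\to p_n\text{ reduced}\\ \pi\text{ has }N\text{ defects}}}e^{-D|\pi|}\ \le\ e^{DC_1}\,2^{-N}\,2^ne^{-DR_n}.\tag{8}$$

Taking $n=0$ shows that $\mathcal P_G(\delta)<\infty$. Since $G$ contains a conjugate of each $H_{m_n}$, Lemma 5 gives $\delta(G)=\delta$.

### 4.3. A Cantor set in $\Delta_G$

Let $K_n=\{w_{n+1}w_{n+2}\cdots:w_i\in\{u_i,v_i\}\}$ be the set of upward rays from $p_n$, and put $K=K_0$. Fix $\omega=w_1w_2\cdots\in K$ and put $x_n=w_1\cdots w_n$.

For $g\in G$, the element $g^{-1}x_n$ labels a reduced path from $p_0$ to $p_n$. Lemma 6 gives $|g^{-1}x_n|\ge R_n-C_1$. Since $|x_n|\le R_n+C_0+3$, formula (4) shows that $\operatorname{ht}(\omega)<\infty$.

Switching the choice $w_j$ gives a point $g_j^{-1}\omega\in K$, where $g_j\in G$. The elements $g_j$ are distinct, and $g_j^{-1}x_n\in W_n$ for $n\ge j$. By Lemma 4 and (4), $\beta_\omega(g_jo,o)$ is bounded below independently of $j$. Thus $\omega\in\Lambda^B_G$.

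By invariance, $GK\subset\Delta_G$.

### 4.4. Proof of (i)

Let $\lambda$ be a stream of dimension $D$ supported on $\Lambda_G$. Then $D\ge\delta$. Constants below may depend on $\lambda$, but not on $n$ or $N$.

For each vertex $y$, (5) and $\mathcal P_G(D)<\infty$ give
$$\sum_{\pi:\,p_0\to y}\lambda_o([\pi])<\infty.$$
By Borel–Cantelli, almost every ray visits each vertex only finitely often. The ornaments are finite, so such a ray has a last visit to every $p_n$. Its remaining part lies in the set $T_n$ of rays that leave $p_n$ upward and never return to $p_n$.

The number $\tau_n=\lambda_{\pi o}(\pi T_n)$ is the same for all reduced paths $\pi$ from $p_0$ to $p_n$. By (5),
$$\lambda_o([\pi]\cap\pi T_n)\lesssim e^{-D|\pi|}\tau_n.\tag{9}$$
For $w\in W_n$ we have $wT_n\subset[w]$, so $\lambda_o(wT_n)\asymp e^{-DR_n}\tau_n$. These $2^n$ sets are disjoint. Hence
$$2^ne^{-DR_n}\tau_n\lesssim1.\tag{10}$$

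Combining (8), (9) and (10), we obtain
$$\lambda_o\{\text{rays with at least $N$ defects before their last visit to $p_n$}\}\lesssim2^{-N}.$$
Up to null sets, these events increase with $n$. Letting $n\to\infty$ and then $N\to\infty$ shows that almost every ray has only finitely many defects.

Almost every ray is therefore eventually upward, so it lies in $\pi K_n$ for some path $\pi$ from $p_0$ to some $p_n$. Since $\pi(u_1\cdots u_n)^{-1}\in G$, it lies in $GK$. Thus $GK\subset\Delta_G$ has full measure.

### 4.5. Proof of (ii)

By §4.4 and quasi-invariance, $\lambda_o(K)>0$. The $2^n$ sets $wK_n$, $w\in W_n$, partition $K$. By (5),
$$\lambda_o(wK_n)\asymp e^{-DR_n}\lambda_{wo}(wK_n),$$
and the right side does not depend on $w$. Hence $\lambda_o(wK_n)\asymp2^{-n}$.

So $\lambda_o|_K$ is comparable to the fair coin-tossing measure on $K\cong\{0,1\}^{\mathbb N}$. Since $GK$ has full measure, $\lambda_o$ is non-atomic and its class does not depend on $\lambda$.

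An invariant Borel set meets $K$ in a set that is unchanged by switching finitely many coordinates. Kolmogorov's zero–one law therefore gives ergodicity. Theorem 1(a) gives an equivalent $\sigma$-finite invariant measure.

A stream $\lambda$ of dimension $\delta$ on $\Lambda_G$ exists by [Co]. For $D>\delta$, put
$$\operatorname{ht}_x(\omega)=\sup_{g\in G}\beta_\omega(go,x),\qquad \lambda'_x=e^{-(D-\delta)\operatorname{ht}_x}\lambda_x.$$
By (i), $-d(o,x)\le\operatorname{ht}_x<\infty$ almost everywhere. Moreover,
$$\operatorname{ht}_{gx}(g\omega)=\operatorname{ht}_x(\omega),\qquad \operatorname{ht}_y(\omega)-\operatorname{ht}_x(\omega)=\beta_\omega(x,y)+O(1).$$
So $\lambda'$ is a stream of dimension $D$.

### 4.6. Proof of (iii)

Let $Q(s)=\sum_\pi e^{-s|\pi|}$, summed over all finite reduced paths from $p_0$.

Consider the paths $wc^{k_n}\sigma$ with $w\in W_n$ and $\sigma$ in $B_{m_n}$. By (6), their contribution to $Q(\delta)$ is $\gtrsim2^ne^{-\delta R_n}A_n=1$. Summing over $n$ gives $Q(\delta)=\infty$.

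For the upper bound, write $\pi=\pi'\sigma$, cutting at the last visit to the set $\{p_0,p_1,\dots\}$. Suppose this visit is at $p_n$. There are two cases.

- The path $\sigma$ stays in an adjacent block. A block has only one cycle, so there are $O(j+1)$ such paths of word length $j$. Their weights $e^{-\delta|\sigma|}$ sum to $O(1)$.
- The path $\sigma$ stays in the ornament. It then has the form $c^j$, or $c^{k_n}\sigma'$ with $\sigma'$ in $B_{m_n}$, or $c^{k_n}hc^{-j}$. By (3) and (6), the weights sum to $O(A_n)$.

By (8), for $s>\delta$,
$$Q(s)\lesssim\sum_n2^ne^{-sR_n}A_n=\sum_ne^{-(s-\delta)R_n}<\infty.$$

Now let $X=\mathbb H^d$. The labels $\pi$ form a subtree of the Cayley tree of $F$ that contains $G$. Each of its vertices is within bounded distance of the axis of some element of $G$. By the Morse lemma, the uniformly separated set $\{\pi o\}$ is at finite Hausdorff distance from the convex hull of $\Lambda_G$.

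Choose $\varepsilon>0$ smaller than the translation length of every non-trivial element of $F$. Lift a maximal $\varepsilon$-separated subset of the convex core of $G\backslash\mathbb H^d$. The lift is $G$-invariant and uniformly distributed in the hull. Two uniformly separated subsets of $\mathbb H^d$ at finite Hausdorff distance have comparable Poincaré series. So the series of the lift converges exactly when $Q$ does. ∎

## 5. Proof of Theorem 3

### 5.1. Words that can be interchanged in any context

CAT$(-1)$ spaces are strongly hyperbolic [NŠ]. This means that for any four points, the three numbers
$$\exp\tfrac12\big(d(x_1,x_2)+d(x_3,x_4)\big)$$
given by the three pairings satisfy the triangle inequality.

Apply this to $o,xo,xpo,xpyo$, where $xpy$ is reduced. The three sums of distances are $|xpy|+|p|$, $|xp|+|py|$ and $|x|+|y|$. By (3), each of the first two exceeds the third by at least $2|p|-2C_0$. Hence
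$$\big|\,|xpy|-|xp|-|py|+|p|\,\big|\le2e^{C_0-|p|}.\tag{11}$$

Fix an integer $M_0>2C_0/\kappa$ and put $M_n=M_0+n^2$. In this section, let
$$u_n=a^n\,b\,a^n\,b^{M_n+1}a^n,\qquad v_n=a^n\,b^{M_n+1}a^n\,b\,a^n.$$
Their block, called *block $n$*, has initial path $a^nb$, sides $u_n'=a^nb^{M_n}$ and $v_n'=b^{M_n}a^n$, and final path $ba^n$.

Suppose $xu_ny$ is reduced. Apply (11) at each of the three copies of $p=a^n$. Both $|xu_ny|$ and $|xv_ny|$ are then within $6e^{C_0-\kappa n}$ of
$$|xp|+|pbp|+|pb^{M_n+1}p|+|py|-3|p|.$$
Therefore
$$\big||xu_ny|-|xv_ny|\big|\le\varepsilon_n:=12e^{C_0-\kappa n}.\tag{12}$$
Taking inverses gives the same bound for $u_n^{-1}$ and $v_n^{-1}$.

### 5.2. The group $\Gamma$

Take vertices $q_1,q_2,\dots$, with a $c$-edge from each $q_n$ to $q_{n+1}$. Glue both ends of block $n$ to $q_n$. Call the resulting graph $Z$, root it at $q_1$, and let $\Gamma$ be its group. Let $Z_n$ be the finite subgraph spanned by $q_1,\dots,q_n$ and their blocks.

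We recall the definition from [CDST]. For a compact set $\mathcal C\subset X$, let $\Gamma_{\mathcal C}$ be the set of $\gamma\in\Gamma$ for which some geodesic from $\mathcal C$ to $\gamma\mathcal C$ meets $\Gamma\mathcal C$ only within $\mathcal C\cup\gamma\mathcal C$. The group $\Gamma$ is *strongly positively recurrent* if the Poincaré series of some $\Gamma_{\mathcal C}$ has critical exponent less than $\delta(\Gamma)$. This implies divergence type [CDST].

Fix $0<s<\delta(\Gamma)$, and choose $m$ with
$$\theta=4\sum_{n>m}e^{-s\kappa M_n}<1.$$
If a prefix $x$ of $\gamma\in\Gamma$ ends in $Z_m$, then $xo$ is within a bounded distance of $\Gamma o$. Let $\mathcal C$ be a sufficiently large closed ball about $o$. By the Morse lemma, a path $\gamma\in\Gamma_{\mathcal C}$ can then visit $Z_m$ only within a bounded number of steps of its two ends.

Removing the open sides from $Z$ leaves a tree. So $\gamma$ is determined by its ordered list of oriented side crossings. There are four types of crossing for each $n$, each of word length at least $M_n$. For $\gamma\in\Gamma_{\mathcal C}$, all entries of the list have index greater than $m$, except for boundedly many at the two ends. By (3),
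$$\sum_{\gamma\in\Gamma_{\mathcal C}}e^{-s|\gamma|}\lesssim\sum_{k\geq0}\theta^k<\infty.$$

Thus $\Gamma$ is strongly positively recurrent. Being of divergence type, it has a Patterson–Sullivan stream $\mu$ of dimension $\delta=\delta(\Gamma)$ that is unique up to scale and non-atomic [Ro]. Its support is $\Lambda_\Gamma$.

### 5.3. The subgroup $G$

We construct increasing coverings $Y_n\to Z_n$. Let $Y_1$ be the universal cover of $Z_1$, rooted over $q_1$. Obtain $Y_n$ from $Y_{n-1}$ in three steps.

1. At every vertex over $q_{n-1}$, attach an outgoing $c$-edge, called an *$n$-bridge*.
2. At the free end of each $n$-bridge, attach two copies of block $n$, one by its initial vertex and one by its terminal vertex. Call these *special blocks* of index $n$.
3. Complete the graph to a covering of $Z_n$ by attaching trees.

Then $Y=\bigcup Y_n$ covers $Z$. Let $G<\Gamma$ be its group.

The only simple cycles in $Y$ are the bigons of the special blocks. Each $n$-bridge separates $Y$, and these are the only edges leaving $Y_{n-1}$. So a simple path from the root crosses at most one special block of each index.

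Two simple paths from the root to the same vertex over some $q_j$ differ only in their choices of sides in special blocks. By (12), their values of $|\cdot|$ differ by at most $\sum_n\varepsilon_n<\infty$.

Moreover, an element minimizing $|\cdot|$ in a coset $Gx$ labels a simple path. Indeed, suppose the reduced path $\pi=\pi_1\sigma\pi_2$ contains a non-empty closed subpath $\sigma$. Then $|\sigma|\ge\kappa M_0>2C_0$. The element $\pi_1\pi_2$ lies in the same coset, and
$$|\pi_1\pi_2|\le|\pi|-|\sigma|+2C_0<|\pi|.$$

Now let $\omega$ be a simple ray from the root that crosses infinitely many special blocks. Its prefixes ending over the vertices $q_j$ minimize $|\cdot|$ in their cosets up to $\sum\varepsilon_n$. By (4), $\operatorname{ht}(\omega)<\infty$. Switching sides in one special block at a time gives infinitely many $g\in G$ with $\beta_\omega(go,o)=O(1)$, by (4) and (12). Hence
$$\text{every simple ray from the root that crosses infinitely many special blocks lies in }\Delta_G.\tag{13}$$

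### 5.4. Typical rays

Consider a ray in $Z$ from $q_1$. Call $n\ge2$ a *record* if the ray reaches $q_n$ and, on its first arrival there, immediately enters block $n$. Call the record *bad* if, after crossing a side, the ray immediately returns along the other side.

Let $\mathcal A_n$ be the set of reduced paths from $q_1$ that end at their first arrival at $q_n$. The cylinders $[\pi]$, $\pi\in\mathcal A_n$, are disjoint.

For $\pi\in\mathcal A_n$, the word $\gamma=\pi u_nc^{-(n-1)}$ is reduced, belongs to $\Gamma$, and satisfies $\gamma[a]\subset[\pi]$. Also $\mu_o([a])>0$, because $[a]$ contains $u_1u_1\cdots\in\Lambda_\Gamma$. Thus
$$\mu_o([\pi])\gtrsim e^{-\delta|\gamma|}\ge e^{-\delta|\pi|-\delta|u_n'|-O(n)}.$$
Summing over $\pi$ gives
$$\sum_{\pi\in\mathcal A_n}e^{-\delta|\pi|}\le e^{\delta|u_n'|+O(n)}.\tag{14}$$

If $n$ is bad, the ray begins with $\pi\sigma$, where $\pi\in\mathcal A_n$ and $\sigma$ is one of the four paths that go from $q_n$ to the bigon and once around it. We have
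$$|\pi\sigma|\ge|\pi|+|u_n'|+|v_n'|-O(1).$$
The endpoint of $\pi\sigma$ is at graph distance $O(n)$ from $q_1$, so $\mu_{\pi\sigma o}$ has total mass at most $e^{O(n)}$. By (5) and (14),
$$\mu_o\{n\text{ is bad}\}\le e^{O(n)-\delta|v_n'|}\le e^{O(n)-\delta\kappa n^2}.$$
By Borel–Cantelli, almost every ray has only finitely many bad records.

Almost every ray also has infinitely many records. Indeed, a ray with finitely many records either ends in $ccc\cdots$ or stays in some $Z_n$. Rays of the first kind form a countable set, which is null. For the second kind, note that $\mathcal A_{n+1}=\Gamma_nc^n$, where $\Gamma_n$ is the group of $Z_n$. By (14), $\mathcal P_{\Gamma_n}(\delta)<\infty$. Since $Z_n$ is finite, (5) shows that $\sum\mu_o([\pi])<\infty$, summed over all reduced paths from $q_1$ in $Z_n$. So rays of the second kind form a null set too.

Take a ray $\omega$ with infinitely many records, only finitely many of them bad. Choose a record $n$ such that no $m\ge n$ is bad, and lift $\omega$ to $Y$ from the root. Its first arrival at $q_m$ lifts to its first crossing of an $m$-bridge. So at every record $m\ge n$, the lift crosses a special block.

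We claim that the tail of the lift, starting with its first $n$-bridge, is simple. Otherwise its first self-intersection closes the bigon of a special block of some index $m\ge n$. Until that moment the tail is simple. It has therefore crossed exactly one $m$-bridge, the first $m$-bridge of the whole lift, and has gone directly into that block and around its bigon. Then $m$ is bad, a contradiction.

Replace the part of the lift preceding this tail by a simple path in $Y_{n-1}$ with the same endpoints. The result is a simple ray in the orbit $G\omega$ that crosses infinitely many special blocks. By (13) and invariance, $\omega\in\Delta_G$. Hence $\Delta_G$ has full $\mu_o$-measure. ∎
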